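\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cur}[1]{\mathcal{#1}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\isoc}{\mathrm{Isoc}^\dagger}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\one}{\mathbf{1}}

\title{Relative rigid fundamental groups over an arbitrary base}
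\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f:X\to S$ be a smooth pointed family with geometrically connected fibres, over a perfect field of characteristic $p$, which is proper or has a normal crossings compactification. We prove that the unipotent rigid fundamental groups of the fibres form an affine group scheme in overconvergent $F$-isocrystals on $S$, compatibly with base change. The base may be singular and of any dimension; Lazda treated proper families over smooth curves over finite fields. For proper $f$ we also treat the full overconvergent fundamental group: the homotopy sequence is right exact, and the kernel on the left has no non-trivial unipotent quotient. Examples show that this kernel need not vanish, and that the section is needed.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In Kim's non-abelian version of Chabauty's method \cite{Kim09}, a rational point of a curve over a number field is studied through its torsor of paths under a unipotent fundamental group. Over a function field of characteristic $p$, rational points become sections of a family $f:X\to S$, and the Galois action is replaced by the structure of an overconvergent $F$-isocrystal on $S$. One therefore needs to know that the unipotent rigid fundamental groups $\pi_1^\rig(X_s)$ of Chiarellotto and Le Stum \cite{CLS99a} vary over $S$ as such an object.

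Lazda \cite{Laz15} gave a Tannakian candidate for this family of groups. Consider the isocrystals on $X$ which are iterated extensions of isocrystals pulled back from $S$. Their Tannaka group maps onto that of $S$, and a section $b$ of $f$ splits this map. The kernel thus becomes an affine group scheme $\pi_1^\rig(X/S,b)$ in isocrystals on $S$, and the problem is to identify its fibres. The main theorem of \cite[\S3]{Laz15} does this for $F$-isocrystals when the ground field is finite, $f$ is smooth and proper, $S$ is a smooth affine curve, and $X$ has a suitable smooth compactification inside a smooth proper formal scheme. Complete curves are handled there by gluing, and more general bases and ground fields are left open.

Our first result removes these restrictions. Let $k$ be any perfect field of characteristic $p>0$. Following \cite{Laz15}, but with no condition on $S$, we call a morphism of $k$-varieties $f:X\to S$ \emph{good} if its fibres are geometrically connected and $X$ is the complement of a relative normal crossings divisor in a smooth proper $S$-scheme.

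\begin{theoremA}
Let $S$ be any geometrically connected $k$-variety, and $f:X\to S$ a good morphism with a section $b$. For every closed point $s\in S$ the natural map
\[ \pi_1^\rig(X_s,b(s))\to \pi_1^\rig(X/S,b)_s \]
is an isomorphism, and the formation of $\pi_1^\rig(X/S,b)$ commutes with base change. One obtains the same group whether one starts from overconvergent isocrystals or from overconvergent $F$-isocrystals.
\end{theoremA}

Theorem A says that a relatively unipotent homotopy sequence is short exact. One would like the same for the group $\pi_1^\dagger$ which classifies all overconvergent isocrystals. This is false, but the next theorem shows that it can only fail on the left, and that, given a section, it only fails because of simple objects.

\begin{theoremB}
Let $S$ be any geometrically connected $k$-variety, and $f:X\to S$ a smooth proper morphism with geometrically connected fibres. Let $x\in X(k)$ and $s=f(x)$.
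\begin{enumerate}
\item The sequence $\pi_1^\dagger(X_s,x)\to\pi_1^\dagger(X,x)\to\pi_1^\dagger(S,s)\to 1$ is exact.
\item Let $\Gamma_0$ be the kernel of the first map. If $f$ has a section through $x$, then $\Gamma_0$ has no non-trivial unipotent quotient. An isocrystal on $X_s$ then embeds in the restriction of an overconvergent isocrystal on $X$ if and only if each of its simple constituents does.
\item With or without a section, every homomorphism from $\Gamma_0$ to a unipotent group is trivial on $[\pi_1^\dagger(X_s,x),\Gamma_0]$.
\end{enumerate}
\end{theoremB}

The group $\Gamma_0$ is non-trivial for the Legendre family, and (2) can fail without a section (\S\ref{examples}). Theorem A and Theorem B(2) are the two extreme cases of Theorem \ref{main}, which also puts the relative Malcev completions of the groups $\pi_1^\dagger(X_s)$ into a family.

For projective $f$ and smooth $S$, Theorem B(1) is due to Lazda and P\'al \cite{LP21}, building on dos Santos \cite{dS15}. Their results are an input to our proof of (1). They do not address exactness on the left. In characteristic zero, relatively unipotent fundamental groups are studied in \cite{Laz15,CDPS23}. The property in (2) is what Jacobsen \cite{Jac22} calls Malcev completeness, and statements of this kind are proved in other settings in \cite{DE22,Jac22}. We take the idea of using universal extensions from \cite{Had10,Laz15,DE22}.

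In Section 1 we prove the cohomological input, a finiteness theorem for relative Monsky--Washnitzer cohomology. For proper $f$ this is a form of Berthelot's conjecture, and we do not claim it as new. A $\cur{D}$-module version is due to Caro \cite{Car15}, and the conjecture was proved by Ertl and Vezzani \cite{EV24} for constant coefficients and by Qin \cite{Qin26} in general; Qin also reports an independent proof by D'Addezio. We need an explicit complex from which to build extensions, and we need to allow a divisor, so we give a direct proof based on Jouanolou's device and Kiehl's compactness argument.

In Section 2 we prove exactness in the middle. The main point is that the monodromy of the fibres does not drop outside the open set of $S$ over which $X$ is dominated by a smooth projective family. In Section 3 we construct universal extensions. We rigidify them along the section, so that no $H^2$ of the base intervenes and they descend along alterations. The two theorems follow. We also show that the two Frobenius structures of \cite[\S3.2]{Laz15}, whose relation is left open there, coincide.

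\section{Relative cohomology of good morphisms}

\subsection{Isocrystals and lifts}

Let $\cur{V}$ be a complete discrete valuation ring with residue field $k$, uniformiser $\varpi$ and fraction field $K$ of characteristic $0$. A variety is a separated $k$-scheme of finite type, and $\isoc(X)$ is the category of overconvergent isocrystals on $X/K$. For a closed point $s$, we write $K(s)$ for the unramified extension of $K$ with residue field $k(s)$, and we regard a fibre $X_s$ as a $k(s)$-variety. Tannakian subcategories are full and closed under subquotients. We write $G(\cur{T},\omega)$ for the Tannaka dual, and $\pi_1^\dagger(X,x)=G(\isoc(X),x^*)$. We will use the following facts.

\begin{itemize}
\item[(F1)] Pull-back is exact. If $X$ is geometrically connected, then $\isoc(X)$ is Tannakian and closed points give fibre functors \cite{Cre92}. Hence morphisms and sub-objects are determined by their fibres at one point of each connected component; we call this \emph{rigidity}. For $K'/K$ finite with residue field $k'$ we have $\isoc(X_{k'}/K')=\isoc(X/K)\otimes_KK'$.
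\item[(F2)] Overconvergent isocrystals satisfy effective descent for the h-topology, in particular for proper surjective and for faithfully flat maps. Universal homeomorphisms, and Frobenius, induce equivalences. See \cite[\S\S5--6]{Laz22}, where proper descent is credited to Shiho.
\item[(F3)] If $U$ is a dense open subset of a smooth variety $X$, then $\isoc(X)\to\isoc(U)$ is fully faithful, with image closed under sub-objects \cite[5.2.1, 5.3.1]{Ked07}.
\item[(F4)] A smooth affine variety $Z$ has a \emph{lift} $\cur{A}_Z$, that is, a flat, weakly complete, weakly finitely generated $\cur{V}$-algebra reducing to $\cur{O}(Z)$. Put $A_Z=\cur{A}_Z[1/p]$; it is Noetherian. Morphisms lift. If $Z\to S$ is smooth, then $S$-morphisms to $Z$ lift over $\cur{A}_S$, and uniquely so if $Z\to S$ is \'etale. A map of lifts which is surjective or bijective modulo $\varpi$ is itself so \cite{vdP86,Ara01}.
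\item[(F5)] $\isoc(Z)$ is the category of finite $A_Z$-modules with overconvergent integrable connection, and pull-back is computed by any lift of the morphism \cite[\S2.5]{Ber96}. Finite modules with integrable connection are projective, and the overconvergent ones are closed under subquotients and extensions \cite[\S1]{CLS99b}. In \'etale co-ordinates, overconvergence means that for each $\eta<1$ we have $\|\partial^\mu e/\mu!\|\,\eta^{|\mu|}\to0$ for all sections $e$, on all small enough standard affinoid strict neighbourhoods. It suffices to check this on generators \cite[\S2.2]{Ber96}.
\end{itemize}

For a good morphism $f:X\to S$ we fix a compactification $X=\overline{X}\setminus D$ as in the definition.

\begin{definition}
Let $\cur{N}_f(X)\subset\cur{N}_D(X)$ be the full subcategories of $\isoc(X)$ consisting of the iterated extensions of objects pulled back from $\isoc(S)$ and from $\isoc(\overline{X})$ respectively.
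\end{definition}

If $f$ is proper then $\cur{N}_D(X)=\isoc(X)$. In general $\cur{N}_D(X)$ is closed under tensor products and duals, and also under subquotients, by the following lemma.

\begin{lemma}\label{restrict}
The functor $\isoc(\overline{X})\to\isoc(X)$ is fully faithful, with image closed under sub-objects.
\end{lemma}

\begin{proof}
By \cite{dJ96} there is a proper surjection $S'\to S$ with $S'$ smooth. A sub-object of $E|_X$ extends over $\overline{X}_{S'}$ by (F3). The two pull-backs of this extension to $\overline{X}_{S'\times_SS'}$ agree away from $D$, hence everywhere by rigidity. So it descends to $\overline{X}$. Applying this to graphs of morphisms gives full faithfulness.
\end{proof}

\begin{lemma}\label{torsor}
Let $X$ be smooth and $q:J\to X$ a torsor under a vector bundle. Then $q^*:\isoc(X)\to\isoc(J)$ is fully faithful, with image closed under extensions.
\end{lemma}

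\begin{proof}
The first assertion is Zariski local on $X$, and given the first, so is the second. So let $X$ be affine and $J=X\times\A^m$. Termwise integration of overconvergent power series shows that $q^*$ is an isomorphism on de Rham cohomology with any coefficients. By (F5), degrees $0$ and $1$ give the two assertions.
\end{proof}

For the rest of this section we work in the following \emph{local situation}. The base $S$ is affine and \'etale over some $\A^d$, the morphism $\overline{X}\to S$ is smooth and proper, and $D=\bigcup D_j$ is a relative strict normal crossings divisor. The fibres need not be connected. By \cite{dJ96}, every good morphism has this form h-locally on $S$, after blowing up the strata of $D$ to make it strict. The blow-up does not change $X$ and only enlarges $\cur{N}_D(X)$.

As $\overline{X}$ is smooth and separated, the Jouanolou--Thomason device \cite[Proposition 4.4]{Wei89} gives a torsor $q:\overline{J}\to\overline{X}$ under a vector bundle with $\overline{J}$ affine. Then $J=q^{-1}(X)$ is also affine. Choose a lift $\cur{A}_S\to\cur{A}_J$; it is flat. For $E\in\isoc(X)$ we write $E$ also for the $A_J$-module attached to $q^*E$, and put
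\[ H^i(J/S,E)=H^i(E\otimes\Omega^\bullet_{A_J/A_S}). \]
This $A_S$-module carries the Gauss--Manin connection: a derivation of $A_S$ acts by the Lie derivative along any lift to $A_J$. By (F4) and (F5) it does not depend on the choice of $\cur{A}_J$, up to horizontal isomorphism. We use the same notation for any smooth affine $S$-scheme in place of $J$.

\begin{theorem}\label{coh}
For $E\in\cur{N}_D(X)$, the $A_S$-module $H^i(J/S,E)$ is finite projective, and its connection is overconvergent. For every maximal ideal $\lie{m}\subset A_S$, the fibre $H^i(J/S,E)/\lie{m}$ is the Monsky--Washnitzer cohomology of $E$ on the corresponding fibre of $J\to S$.
\end{theorem}

\subsection{Finiteness in the proper case}

Assume that $D=\emptyset$, and fix $i$. Choose weak generators $t_j$ of $\cur{A}_S$, further weak generators $x_l$ of $\cur{A}_J$, and finite sets of relations. For $r\in|\varpi|^\Q$ with $r>1$ and an integer $\lambda\geq1$, these relations define affinoids
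\[ V(r)=\{|t_j|\leq r\},\qquad Y_\lambda(r)=\{|t_j|\leq r,\ |x_l|\leq r^\lambda\}, \]
provided that $r$ is near enough to $1$. For fixed $\lambda$ we have $A_J=\varinjlim_{r\to1}\cur{O}(Y_\lambda(r))$. So any finite collection of overconvergent data, such as $E$ and its connection, is defined on $Y_\lambda(r)$ for $r$ near $1$. Let $\Omega^\bullet_\lambda(r)$ be the de Rham complex of $Y_\lambda(r)/V(r)$ with coefficients in $E$, and $H^i_\lambda(r)$ its cohomology. Then $H^i(J/S,E)=\varinjlim_rH^i_\lambda(r)$.

We will repeatedly use the following estimate. An element $g$ of a weakly complete $\cur{V}$-algebra is a power series in the generators whose coefficients of degree $n$ are bounded by $\min(1,C\theta^n)$, with $\theta<1$. Hence, given $c$, there is $c'$ such that for $r$ near $1$,
\begin{equation}\label{estimate}
|g|\leq r^{c'}\ \text{ and }\ |\varpi g|<1\quad\text{wherever the generators are bounded by }r^c.
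\end{equation}

\begin{lemma}\label{extend}
There are integers $1\leq\lambda_1\leq\lambda_2<\lambda_3$ such that, for all $r$ near $1$, the groups $H^i_{\lambda_2}(r)$ and $H^i_{\lambda_3}(r)$ have the same image in $H^i_{\lambda_1}(r)$.
\end{lemma}

\begin{proof}
We will push $Y_{\lambda_3}(r)$ locally into $Y_{\lambda_1}(r)$ along the fibres of $q$, and compare the local choices by means of affine simplices.

\emph{Step 1: choices in characteristic $p$.} The pull-back to $J$ of the vector bundle acting on $J$ is generated by sections $\xi_1,\dots,\xi_m$. Define
\[ a:J\times\A^m\to J,\qquad a(y,z)=y+\textstyle\sum z_j\xi_j(y). \]
Thus $a(y,-)$ is an affine-linear map onto the fibre of $q$ through $y$. Choose a finite affine cover $X=\bigcup U_\alpha$ and sections $\sigma_\alpha:U_\alpha\to J$. Write each $q^{-1}(U_\alpha)$ as a finite union of principal open subsets $\{u_\beta\neq0\}$ of $J$, where the index $\beta$ determines $\alpha$. After replacing $u_\beta$ by a power, we can find $v_\beta\in\cur{O}(J)^m$ and $w_{\beta l}\in\cur{O}(J)$ such that
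\begin{equation}\label{section}
x_l(a(y,v_\beta/u_\beta))=x_l(\sigma_\alpha q(y))=w_{\beta l}/u_\beta\quad\text{on }\{u_\beta\neq0\}.
\end{equation}

Give $k$ the trivial absolute value and consider Berkovich analytifications. Since $X\to S$ is proper, the subset $\{|t_j|\leq2\}$ of $X^\an$ is compact \cite[\S\S3.4--3.5]{Brk90}. Hence there is an integer $\lambda_1\geq1$ such that it is covered by the open sets
\begin{equation}\label{compact}
\{\zeta\in U_\alpha^\an : |x_l(\sigma_\alpha\zeta)|<2^{\lambda_1}\text{ for all }l\}.
\end{equation}

Let $\Delta^n=\{\sum_{j=0}^n\tau_j=1\}\subset\A^{n+1}$. The barycentre $\sum\tau_jy_j$ defines a morphism $J\times_X\dots\times_XJ\times\Delta^n\to J$. Its source is closed in $J^{n+1}\times\A^{n+1}$, because $X$ is separated. So there are polynomials $P_{nl}$ over $k$ such that, for $z^{0},\dots,z^{n}\in\A^m$,
\begin{equation}\label{convex}
x_l\bigl(a(y,\textstyle\sum\tau_jz^{j})\bigr)=P_{nl}\bigl(t,\tau,x(a(y,z^{0})),\dots,x(a(y,z^{n}))\bigr).
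\end{equation}
Let $\delta\geq1$ bound their degrees for $n\leq i+1$. Put $\lambda_2=\delta\lambda_1$ and $\lambda_3=\lambda_2+1$.

\emph{Step 2: a covering.} Lift $u_\beta,v_\beta,w_{\beta l}$ to $\cur{A}_J$. For an integer $N$, let $Y_\beta\subset Y_{\lambda_3}(r)$ be the rational subdomain defined by
\[ |u_\beta|\geq r^{-N},\qquad |w_{\beta l}|\leq r^{\lambda_1}|u_\beta|\ \text{ for all }l. \]
We claim that for some $N$ the $Y_\beta$ cover $Y_{\lambda_3}(r)$ for all $r$ near $1$. If not, there are radii $r_N\to1$ and points $y_N\in Y_{\lambda_3}(r_N)$ lying in none of the domains attached to $(N,r_N)$. Fix a non-principal ultrafilter on the set of $N$, and for $g\in\cur{A}_J$ put
\[ \|g\|=\lim_N|g(y_N)|^{1/\log_2r_N}. \]
By \eqref{estimate} this is finite. It is a multiplicative non-archimedean seminorm, with $\|\varpi\|=0$ and $\|t_j\|\leq2$, and it equals $1$ on $\cur{V}^\times$. It is therefore a point of $J^\an$ whose image in $X^\an$ lies in one of the sets \eqref{compact}. So for some $\beta$ we have $\|u_\beta\|>0$ and $\|w_{\beta l}\|<2^{\lambda_1}\|u_\beta\|$ for all $l$. But then $y_N\in Y_\beta$ for a set of $N$ belonging to the ultrafilter. This contradiction proves the claim, and we fix such an $N$.

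\emph{Step 3: simplices.} Lift $a$ over $\cur{A}_S$. The map $a(-,0)$ lifts the identity, so it is an automorphism, and after composing with its inverse we have $a(y,0)=y$. Since $q\circ a=q\circ\mathrm{pr}_1$ in characteristic $p$, (F5) gives a horizontal isomorphism $\epsilon:a^*E\cong\mathrm{pr}_1^*E$. We normalise it to be the identity along $z=0$.

Put $z_\beta=v_\beta/u_\beta$ on $Y_\beta$. Add to our covering one more member $Y_*=Y_{\lambda_1}(r)$, with $z_*=0$. Each $z_\beta$ is bounded on $Y_\beta$ by a fixed power of $r$. So by \eqref{estimate} the lifts of the identities \eqref{section} and \eqref{convex} hold up to errors of absolute value less than $1$, once $r$ is near $1$. The first shows that $|x_l(a(y,z_\beta(y)))|\leq r^{\lambda_1}$ on $Y_\beta$, and this is also true for $\beta=*$. Put $\Delta^n(r)=\{|\tau_j|\leq r\}$. The second identity then shows that for $n\leq i+1$ we have morphisms over $V(r)$
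\[ \gamma_{\beta_0\dots\beta_n}:(Y_{\beta_0}\cap\dots\cap Y_{\beta_n})\times\Delta^n(r)\to Y_{\lambda_2}(r),\qquad (y,\tau)\mapsto a\bigl(y,\textstyle\sum\tau_jz_{\beta_j}(y)\bigr). \]
These morphisms, and the isomorphisms $\gamma^*E\cong\mathrm{pr}_1^*E$ induced by $\epsilon$, are compatible with restriction to faces.

\emph{Step 4: integration} (compare \cite{Dup76}). Forms on $\Delta^n(r)$ can be integrated by the rule
\[ \int\tau_1^{\mu_1}\cdots\tau_n^{\mu_n}\,d\tau_1\cdots d\tau_n=\frac{\mu!}{(|\mu|+n)!}. \]
The denominator of this iterated integral divides $\mathrm{lcm}(1,\dots,|\mu|+n)^n$. Its absolute value therefore grows at most polynomially in $|\mu|$, and since $r>1$, integration is continuous. Stokes' formula holds for polynomial forms, and hence in general.

Let $\omega\in\Omega^i_{\lambda_2}(r)$ be closed. By Stokes' formula, the forms $\pm\int_{\Delta^n}\gamma_{\beta_0\dots\beta_n}^*\omega$, with the usual signs, make up a cocycle of total degree $i$ in the \v{C}ech--de Rham complex of our covering. By Tate's acyclicity theorem it defines a class in $H^i_{\lambda_3}(r)$. The restriction of this class to the member $Y_*$ of the covering is represented by the component indexed by $*$, which is $\omega|_{Y_{\lambda_1}(r)}$.
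\end{proof}

\begin{lemma}\label{finimage}
For $r$ near $1$, the image of $H^i_{\lambda_2}(r)\to H^i_{\lambda_1}(r)$ is a finite $\cur{O}(V(r))$-module.
\end{lemma}

\begin{proof}
Let $Z_2,Z_3$ be the modules of closed $i$-forms on $Y_{\lambda_2}(r)$ and $Y_{\lambda_3}(r)$, and consider the Banach $\cur{O}(V(r))$-module
\[ P=\{(\omega_2,\omega_3,\kappa)\in Z_2\oplus Z_3\oplus\Omega^{i-1}_{\lambda_1}(r) : \omega_2-\omega_3=\nabla\kappa\text{ on }Y_{\lambda_1}(r)\}. \]
Let $\phi,\psi:P\to Z_2$ be given by $\omega_2$ and by the restriction of $\omega_3$. By Lemma \ref{extend}, $\phi$ is surjective. The composite of $\psi$ with the closed inclusion $Z_2\subset\Omega^i_{\lambda_2}(r)$ factors through the restriction of sections of a coherent sheaf from $Y_{\lambda_3}(r)$ to $Y_{\lambda_2}(r)$, which is relatively compact in it over $V(r)$. In this situation Kiehl's form of the Schwartz theorem (\cite[\S1]{Kie67}, \cite[\S6.4]{Bos14}) says that the cokernel of $\phi-\psi$ is finite. The image of $\phi-\psi$ consists of forms which are exact on $Y_{\lambda_1}(r)$, and the lemma follows.
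\end{proof}

\begin{proposition}\label{finproper}
If $D=\emptyset$, then $H^i(J/S,E)$ is a finite $A_S$-module for all $i$.
\end{proposition}

\begin{proof}
Let $I(r)$ be the $A_S$-submodule generated by the image of $H^i_{\lambda_2}(r)$. For $r$ near $1$ it is finite, by Lemma \ref{finimage}. It is stable under the connection, since lifts of the co-ordinate vector fields of $S$ are defined on $Y_{\lambda_2}(r)$. The $I(r)$ increase as $r\to1$, and their union is $H^i(J/S,E)$.

If $S$ is a point we need no $t_j$, so that $Y_{\lambda_3}(r)=Y_{\lambda_2}(r^{\lambda_3/\lambda_2})$. Then Lemma \ref{extend} gives $I(r)=I(r^{\lambda_3/\lambda_2})$ for all $r$ near $1$. Hence the $I(r)$ stabilise, which proves the proposition in this case.

In general we may assume $S$ connected. By (F5) the modules $I(r)$ and $I(r')/I(r)$ are projective. Thus every $H^i(J/S,E)$ is flat over $A_S$. The terms of the relative de Rham complex are also flat, so its cohomology commutes with reduction modulo a maximal ideal $\lie{m}$. By the case of a point, applied over the field $A_S/\lie{m}$, the space $\varinjlim I(r)/\lie{m}$ is finite dimensional. Its transition maps are injective, so the ranks of the $I(r)$ are bounded. Hence the $I(r)$ stabilise.
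\end{proof}

\subsection{Removing a divisor, and overconvergence}

The next lemma is a relative form of the usual Gysin sequence.

\begin{lemma}\label{gysin}
Let $Z$ be a smooth affine $S$-scheme, $Z'\subset Z$ a relative divisor smooth over $S$, and $E\in\isoc(Z)$. There is an exact sequence of $A_S$-modules
\[ H^i(Z/S,E)\to H^i((Z\setminus Z')/S,E)\to H^{i-1}(Z'/S,E). \]
\end{lemma}

\begin{proof}
Lift $Z'\subset Z$ to a surjection $\cur{A}_Z\to\cur{A}_{Z'}$ over $\cur{A}_S$. By the residue sequence, it suffices to show that the relative de Rham complex with logarithmic poles along this lift maps quasi-isomorphically to that of $Z\setminus Z'$. Both complexes are resolved by their \v{C}ech complexes for finite affine covers of $Z$ \cite{Mer72}. So we may assume that the lifted divisor has an equation $g$ which is part of a system of relative \'etale co-ordinates. Put $\partial=\partial/\partial g$ and $E^\circ=E\otimes A_{Z\setminus Z'}$. Taking Koszul complexes in the other co-ordinates, it is enough to show that
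\begin{equation}\label{twoterm}
[E\xrightarrow{\partial}g^{-1}E]\longrightarrow[E^\circ\xrightarrow{\partial}E^\circ]
\end{equation}
is a quasi-isomorphism.

Let $\Sigma$ be the module of series $\sum_{n\geq0}e_nT^n$ with $e_n\in E$ and $\|e_n\|\leq C\theta^n$ on some strict neighbourhood, for some $\theta<1$. Then $E^\circ=\Sigma/(1-gT)\Sigma$. Extend $\partial$ to $\Sigma$ by $\partial T=-T^2$. For $n\geq1$ put
\[ I(eT^n)=-\sum_{j=0}^{n-2}\frac{1}{(n-1)\binom{n-2}{j}}\,\frac{\partial^je}{j!}\,T^{n-1-j}. \]
The rational coefficients have absolute value at most polynomial in $n$. By (F5), given $\theta<\eta<1$, the operator $\partial^j/j!$ has norm $O(\eta^{-j})$ on a small enough strict neighbourhood. So $I$ extends continuously to $T\Sigma$. Telescoping gives
\[ I\partial(eT^n)=eT^n,\qquad \partial I(eT^n)=eT^n-\frac{\partial^{n-1}e}{(n-1)!}\,T. \]
Hence $\partial:T\Sigma\to T\Sigma/TE$ is bijective. As $T(\partial-T)=\partial\circ T$, it follows that both inclusions
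\[ [0\to E]\subset[\Sigma\xrightarrow{\partial-T}\Sigma],\qquad [E\xrightarrow{\partial} E\oplus TE]\subset[\Sigma\xrightarrow{\partial}\Sigma] \]
are quasi-isomorphisms. Multiplication by $1-gT$ embeds the first pair of complexes in the second, and the cokernel is \eqref{twoterm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{coh}]
If $E$ comes from $\overline{X}$, finiteness follows from Proposition \ref{finproper} and Lemma \ref{gysin} by induction on the number of the $D_j$. It follows for all $E\in\cur{N}_D(X)$ by long exact sequences. Projectivity follows from (F5), and it implies the statement about fibres, as in the proof of Proposition \ref{finproper}.

It remains to show that $M=H^i(J/S,E)$ is overconvergent. Let $\theta_1,\dots,\theta_d\in\cur{A}_S$ lift \'etale co-ordinates. Let $\pi$ be an $n$th root of $\varpi$, and consider the lift $\cur{A}'=\cur{A}_S[\pi]\langle\xi_1,\dots,\xi_d\rangle^\dagger$ of $S'=S\times\A^d$ over $\cur{V}[\pi]$. The projection $S'\to S$ has two lifts $\phi_1,\phi_2:\cur{A}_S\to\cur{A}'$, given by $\theta_j\mapsto\theta_j$ and $\theta_j\mapsto\theta_j+\pi\xi_j$. Each of them pulls $\cur{A}_J$ back to a lift of $J'=J\times\A^d$ over $\cur{A}'$, and gives a horizontal map $\phi_\nu^*M\to H^i(J'/S',E)$. By what we have already proved, this is a map of finite projective modules which is bijective on all fibres, so it is an isomorphism.

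The target does not depend on the lift of $J'$. So there is a horizontal isomorphism $\phi_2^*M\cong\phi_1^*M$, and we may normalise it to be the identity at $\xi=0$. It is then given by the Taylor series $m\mapsto\sum_\mu(\partial^\mu m/\mu!)\pi^{|\mu|}\xi^\mu$. Thus $\|\partial^\mu m/\mu!\|\,|\pi|^{|\mu|}\to0$ on some strict neighbourhood, for $m$ in a finite set of generators. Letting $n\to\infty$ gives the criterion of (F5).
\end{proof}

\section{The homotopy sequence}

\subsection{Relative horizontal sections}

From now on $f:X\to S$ is a good morphism over an arbitrary variety.

\begin{proposition}\label{push}
The functor $f^*:\isoc(S)\to\isoc(X)$ is fully faithful. For every $E\in\cur{N}_D(X)$ there are an object $f_*E\in\isoc(S)$ and an injection $f^*f_*E\to E$ whose restriction to each closed fibre $X_s$ is the largest constant sub-object of $E|_{X_s}$.
\end{proposition}

\begin{proof}
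The two pull-backs to $X\times_SX$ of a morphism $f^*M\to f^*M'$ agree on the diagonal, which meets every connected component. So they agree, and the morphism descends uniquely by (F2).

By rigidity and full faithfulness, the pair $(f_*E,f^*f_*E\to E)$ is unique up to unique isomorphism, and its defining property is stable under base change. By (F2) we may therefore construct it in the local situation. Take $f_*E=H^0(J/S,E)$, which is an overconvergent isocrystal by Theorem \ref{coh}. The evaluation map $f_*E\otimes A_J\to E$ is horizontal, so it comes from $X$ by Lemma \ref{torsor}. It has the required restriction to fibres by Theorem \ref{coh} and Lemma \ref{torsor} for $J_s\to X_s$, and it is injective by rigidity.
\end{proof}

Now let $S$ be geometrically connected, $x\in X(k)$ and $s=f(x)$. Put
\[ G=G(\cur{N}_D(X),x^*),\qquad N=\ker(G\to\pi_1^\dagger(S,s)),\qquad H=\mathrm{im}(\pi_1^\dagger(X_s,x)\to G). \]
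Clearly $H\subset N$. A sub-object $E\subset f^*M$ is constant on fibres, so $E=f^*f_*E$. Hence $G\to\pi_1^\dagger(S,s)$ is surjective. Proposition \ref{push} also gives
\begin{equation}\label{invariants}
V^H=V^N\quad\text{for every representation }V\text{ of }G.
\end{equation}
This alone does not force $H=N$, as the example of a Borel subgroup shows. We need the following standard criteria (compare \cite[Appendix A]{DE22}).

\begin{lemma}\label{criterion}
\begin{enumerate}
\item If every character of $H$ embeds in a representation of $G$, then $H=N$.
\item Let $G'$ be an algebraic quotient of $G$, and $H'\subset N'$ the images of $H$ and $N$. If $\mathrm{Lie}\,H'$ is stable under $G'$, then $H'=N'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Chevalley's theorem, $H$ is an intersection of stabilisers of lines $\ell$ in representations of $G$. Given such an $\ell$, choose a line $\ell'$ on which $H$ acts by the inverse character. By \eqref{invariants}, $N$ fixes $\ell\otimes\ell'$, so it stabilises $\ell$.

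(2) The identity component $H'^\circ$ is normal. So $G'/H'$ is the quotient of the affine group $G'/H'^\circ$ by a finite subgroup, and is affine. By \eqref{invariants}, all functions on it are right invariant under $N'$. Hence $N'\subset H'$.
\end{proof}

\subsection{Exactness in the middle}

We use three results of Lazda and P\'al \cite{LP21}.
\begin{itemize}
\item[(LP1)] Theorem B(1) holds if $f$ is projective and $S$ is smooth.
\item[(LP2)] For a smooth projective morphism $W\to V$ of smooth rigid $K$-varieties with geometrically connected fibres and base, the sequence $\pi_1^{\mathrm{dR}}(W_v)\to\pi_1^{\mathrm{dR}}(W)\to\pi_1^{\mathrm{dR}}(V)\to1$ is exact. Here $\pi_1^{\mathrm{dR}}$ classifies coherent modules with integrable connection, and is based at a $K$-point.
\item[(LP3)] If $Y'$ is a smooth hyperplane section of a smooth, projective, geometrically connected variety $Y$ of dimension at least $2$, then $\pi_1^\dagger(Y')\to\pi_1^\dagger(Y)$ is surjective.
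\end{itemize}

\begin{lemma}\label{index}
If $g:Y\to Z$ is a dominant, generically finite morphism of smooth geometrically connected varieties, then the image of $\pi_1^\dagger(Y)\to\pi_1^\dagger(Z)$ has finite index.
\end{lemma}

\begin{proof}
By (F3) we may shrink $Y$ and $Z$ until $g$ is a finite universal homeomorphism followed by a finite \'etale map. By (F2) we may then assume $g$ finite \'etale. In this case $\isoc(Y)$ is the category of modules over the finite \'etale algebra $g_*\one$ in $\isoc(Z)$. So $\pi_1^\dagger(Y)$ is the stabiliser of a point of a finite $\pi_1^\dagger(Z)$-scheme.
\end{proof}

Suppose that $f$ is proper, and fix $E\in\isoc(X)$. For a closed point $x\in X$, let $\lie{h}_x\subset\mathrm{End}(E_x)$ be the Lie algebra of the monodromy group of $E$ on the fibre through $x$, taken over $k(x)$.

\begin{proposition}\label{monodromy}
The $\lie{h}_x$ are the fibres of a sub-isocrystal of $\cur{E}\mathrm{nd}(E)$.
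\end{proposition}

\begin{proof}
A sub-isocrystal with prescribed fibres is unique. So by (F2) we may replace $S$ by the components of a proper cover, and $k$ by a finite extension. Apply \cite{dJ96} to the geometric generic fibres of $f$ and then to the base. We may thus assume that $S$ is smooth and geometrically connected, and that over a dense open $U\subset S$ there is a smooth projective $Y\to U$ with geometrically connected fibres, together with a $U$-morphism $Y\to X_U$ which is an alteration on every fibre. We may also assume that $f$ has positive relative dimension.

The Lie algebra of the image of the normal subgroup $N$ in $\mathrm{GL}(E_x)$ defines a sub-isocrystal $\lie{n}\subset\cur{E}\mathrm{nd}(E)$. It does not depend on the base point, and $\lie{h}_x\subset\lie{n}_x$ for all $x$. We will prove equality.

\emph{Points over $U$.} By (LP1) the proposition holds for the pull-back of $E$ to the family $Y\to U$. By Lemma \ref{index}, the Lie algebras for this family are the pull-backs of the $\lie{h}_x$. Hence the resulting sub-isocrystal descends along the proper surjection $Y\to X_U$, and by (F3) it extends to $X$. So for $x\in X_U$ the subspace $\lie{h}_x$ is stable under $\pi_1^\dagger(X,x)$, and Lemma \ref{criterion}(2) gives $\lie{h}_x=\lie{n}_x$.

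\emph{Other points.} Let $x$ lie over $s\notin U$. Choose a smooth connected curve $T\to S$ whose image meets $U$, with a point $t$ mapping to $s$. Over the generic point of $T$, cut $Y$ by successive smooth hyperplane sections down to a curve. After replacing $T$ by a finite cover, this curve has a projective semistable model $C\to T$ to which its map to $X$ extends, since any projective model is dominated by a semistable one after a finite extension \cite[\S2]{Liu06}. For almost all closed points $u\in T$, the fibre $C_u$ is an iterated smooth hyperplane section of $Y_u$. By (LP3), Lemma \ref{index} and the previous step, the monodromy group of $E|_{C_u}$ then has dimension $\mathrm{rk}\,\lie{n}$. Fix such a $u$. We may assume that $T$ is affine and that $t$ and $u$ are $k$-rational.

Nodal curves and line bundles on them deform without obstruction over an affine base. So $C\to T$ lifts to a flat projective morphism of formal schemes $\lie{C}\to\lie{T}$, with $\lie{T}$ smooth over $\cur{V}$. Its rigid generic fibre is smooth over the complement $V$ of a finite subset of $\lie{T}_K$. Let $W\subset\lie{C}_K$ be the preimage of $V$. Evaluating $E|_C$ on $\lie{C}$ gives a module with integrable connection $\cur{E}$ on $W$. By (LP2), the dimension $d$ of the monodromy group of $\cur{E}|_{W_v}$ does not depend on $v\in V(K)$.

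Choose $v$ specialising to $u$. Then $W_v$ is the generic fibre of a smooth proper lift of $C_u$. Isocrystals on $C_u$ form a full subcategory of the connections on $W_v$, closed under sub-objects, so $d=\mathrm{rk}\,\lie{n}$. Now choose $v\in V(K)$ specialising to $t$; there are infinitely many such points. Then $\lie{C}_v$ is a flat lift of $C_t$, which maps to $X_s$. Evaluation on $\lie{C}_v$ is an exact tensor functor from $\isoc(X_s)$ to connections on $W_v$, and it sends $E|_{X_s}$ to $\cur{E}|_{W_v}$. Hence $d\leq\dim\lie{h}_x$, and so $\lie{h}_x=\lie{n}_x$.
\end{proof}

\begin{theorem}\label{middle}
Let $f:X\to S$ be good, with $S$ geometrically connected. For $x\in X(k)$ and $s=f(x)$, the following sequence is exact:
\[ \pi_1^\dagger(X_s,x)\to G(\cur{N}_D(X),x^*)\to\pi_1^\dagger(S,s)\to1. \]
\end{theorem}

\begin{proof}
We must show that $H=N$. If $f$ is proper, Proposition \ref{monodromy} and Lemma \ref{criterion}(2) show that they have the same image in every algebraic quotient of $G$.

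In general, put $\overline{G}=\pi_1^\dagger(\overline{X},x)$. By Lemma \ref{restrict}, $G\to\overline{G}$ is surjective, and its kernel is pro-unipotent by the definition of $\cur{N}_D(X)$. So every character of $H$ factors through the image of $H$ in $\overline{G}$. By (F3) this is the image of $\pi_1^\dagger(\overline{X}_s,x)$, which is normal by the proper case. Every representation of a normal subgroup embeds in a representation of the whole group \cite[Theorem A.1]{EHS07}. Hence Lemma \ref{criterion}(1) applies.
\end{proof}

\begin{remark}
For $\cur{N}_f(X)$ in place of $\cur{N}_D(X)$, the group $H$ is pro-unipotent and Lemma \ref{criterion}(1) applies at once. So Theorem A does not depend on \cite{LP21}.
\end{remark}

\section{Relative fundamental groups}

\subsection{Universal extensions}

Let $f:X\to S$ be good, with a section $b$, and let $E\in\cur{N}_D(X)$.

\begin{definition}
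A \emph{pointed extension} of $E$ is an exact sequence
\[ 0\to E\to\widetilde{E}\to f^*M\to0,\qquad M\in\isoc(S), \]
together with a splitting of its pull-back along $b$. For a closed point $s$, the group $\Gamma_s=\pi_1^\dagger(X_s,b(s))$ acts on $\widetilde{E}_{b(s)}=E_{b(s)}\oplus M_s$. This gives a linear map to the space of algebraic cocycles,
\[ c_s:M_s\to Z^1(\Gamma_s,E_{b(s)}),\qquad m\mapsto(\gamma\mapsto\gamma m-m). \]
The pointed extension is \emph{universal} if every $c_s$ is bijective.
\end{definition}

\begin{proposition}\label{universal}
A universal pointed extension of $E$ exists, and is unique up to unique isomorphism.
\end{proposition}

\begin{proof}
An automorphism of a universal pointed extension is compatible with the $c_s$. So it is the identity along $b$, and hence everywhere. Now let $(\widetilde{E},M)$ and $(\widetilde{E}',M')$ both be universal. Their push-out $\widetilde{E}''$ along $E$ is a pointed extension with quotient $f^*(M\oplus M')$. Consider the sub-object
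\[ P=f_*\widetilde{E}''\cap(M\oplus M')\subset b^*\widetilde{E}''. \]
By Proposition \ref{push} its fibre at $s$ is $\ker(c_s+c'_s)$. So $P$ projects isomorphically onto both $M$ and $M'$. It follows that $\widetilde{E}$ and $\widetilde{E}'$ both map isomorphically to $\widetilde{E}''/f^*P$, as pointed extensions. This proves uniqueness.

Universality is stable under base change. So by uniqueness and (F2), it suffices to prove existence in the local situation. Since $S$ is affine, $b$ lifts to a section of $J\to S$, and by (F4) to a retraction $b^*:\cur{A}_J\to\cur{A}_S$. Put
\[ L^\bullet=\ker\bigl(E\otimes\Omega^\bullet_{A_J/A_S}\to b^*E\bigr),\qquad M=H^1(L^\bullet), \]
where $b^*E$ is placed in degree $0$. The kernel of $E\otimes\Omega^\bullet_{A_J}\to b^*E\otimes\Omega^\bullet_{A_S}$ is filtered by the degree in forms from $S$, with graded pieces $\Omega^j_{A_S}\otimes L^\bullet[-j]$. This gives the cohomology of $L^\bullet$ its Gauss--Manin connection, and there is a horizontal exact sequence
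\[ 0\to H^0(L^\bullet)\to H^0(J/S,E)\to b^*E\to M\to H^1(J/S,E)\to0. \]
By Proposition \ref{push}, $H^0(L^\bullet)=0$. By Theorem \ref{coh} and (F5), $M$ is an overconvergent isocrystal. All terms and all cohomology modules of $L^\bullet$ are flat, so the formation of $M$ commutes with passage to fibres.

The same filtration, with coefficients in $E\otimes f^*M^\vee$, gives a spectral sequence
\[ H^j_{\mathrm{dR}}(A_S,H^i(L^\bullet)\otimes M^\vee)\Longrightarrow H^{i+j}\Bigl(\ker\bigl(E\otimes f^*M^\vee\otimes\Omega^\bullet_{A_J}\to b^*E\otimes M^\vee\otimes\Omega^\bullet_{A_S}\bigr)\Bigr). \]
Its row $i=0$ vanishes. So $H^1$ of the abutment is the space of horizontal endomorphisms of $M$. Represent the identity by a closed form $\omega\in E\otimes f^*M^\vee\otimes\Omega^1_{A_J}$ with $b^*\omega=0$. Then
\[ \nabla(e,m)=(\nabla e+\omega(m),\nabla m) \]
is an integrable connection on $E\oplus f^*M$, and the direct sum decomposition is horizontal along $b$. The connection is overconvergent by (F5), and descends to $X$ by Lemma \ref{torsor}. We obtain a pointed extension $\widetilde{E}$.

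Let $s$ be a closed point, and lift it to a $K(s)$-point of $A_S$. The space $M_s=H^1(L^\bullet\otimes K(s))$ consists of the closed $E$-valued $1$-forms on the fibre, modulo derivatives of sections vanishing at the base point. It therefore classifies extensions of $\one$ by $E|_{J_s}$ with a splitting at that point. By Lemma \ref{torsor} these are the same as such extensions on $X_s$, which are classified by $Z^1(\Gamma_s,E_{b(s)})$. By the choice of $\omega$, the resulting bijection is $c_s$.
\end{proof}

\subsection{Base change}

Let $S$ be geometrically connected. Let $\cur{T}\subset\cur{N}_D(X)$ be a Tannakian subcategory which contains $f^*\isoc(S)$ and is closed under extensions. For a closed point $s$, let $\cur{T}_s\subset\isoc(X_s)$ be the smallest Tannakian subcategory which contains the restrictions of the objects of $\cur{T}$ and is closed under extensions.

\begin{theorem}\label{main}
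Let $f:X\to S$ be good, with a section $b$. Let $s\in S(k)$ and $x=b(s)$. Then the sequence
\[ 1\to G(\cur{T}_s,x^*)\to G(\cur{T},x^*)\to\pi_1^\dagger(S,s)\to1 \]
is exact. Every object of $\cur{T}_s$ embeds in the restriction of an object of $\cur{T}$.
\end{theorem}

\begin{proof}
Let $N_\cur{T}$ be the kernel of $G(\cur{T},x^*)\to\pi_1^\dagger(S,s)$. It is a quotient of $N$, so $\Gamma_s\to N_\cur{T}$ is surjective by Theorem \ref{middle}. Thus $\mathrm{Rep}(N_\cur{T})$ is a Tannakian subcategory of $\isoc(X_s)$. Since $N_\cur{T}$ is normal, it consists of the sub-objects of restrictions of objects of $\cur{T}$ \cite[Theorem A.1]{EHS07}. It remains to show that it is closed under extensions, for then it equals $\cur{T}_s$.

An extension of two representations of $N_\cur{T}$ in $\mathrm{Rep}(\Gamma_s)$ is given by a cocycle $c\in Z^1(\Gamma_s,W)$, where $W\in\mathrm{Rep}(N_\cur{T})$ is their internal Hom. We must show that $c$ factors through $N_\cur{T}$. Embed $W$ in $E_x$ for some $E\in\cur{T}$, and let $(\widetilde{E},M)$ be the universal pointed extension of $E$. Then $c(\gamma)=\gamma m-m$ for some $m\in M_s\subset\widetilde{E}_x$. Since $\widetilde{E}$ lies in $\cur{T}$, the group $\Gamma_s$ acts on $\widetilde{E}_x$ through $N_\cur{T}$, as required.
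\end{proof}

Recall from \cite[\S2.1]{Laz15} that $\cur{T}$, with the functors $f^*$ and $b^*$, determines an affine group scheme $G(\cur{T},b^*)$ over $\isoc(S)$, whose fibre at $s$ is the kernel $N_\cur{T}$ above. For $E\in\cur{N}_D(X)$, let $\cur{T}(E)$ be the smallest category $\cur{T}$ as above containing $E$, and put
\[ \pi_1^\rig(X/S,b;E)=G(\cur{T}(E),b^*). \]
The category $\cur{T}(E)_s$ is generated by $E|_{X_s}$ under tensor operations, subquotients and extensions. Its Tannaka dual is the Malcev completion of $\Gamma_s$ relative to the monodromy group of $E|_{X_s}$. For $E=\one$ we have $\cur{T}(\one)=\cur{N}_f(X)$, and the two groups are $\pi_1^\rig(X/S,b)$ and $\pi_1^\rig(X_s,b(s))$.

\begin{corollary}\label{basechange}
For every closed point $s$, the fibre $\pi_1^\rig(X/S,b;E)_s$ is the Malcev completion of $\pi_1^\dagger(X_s,b(s))$ relative to the monodromy group of $E|_{X_s}$. For every morphism $g:T\to S$ with $T$ geometrically connected, the natural map
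\[ \pi_1^\rig(X_T/T,b_T;E_T)\to g^*\pi_1^\rig(X/S,b;E) \]
is an isomorphism.
\end{corollary}

\begin{proof}
The formation of $\cur{T}(E)$ commutes with finite extensions of $k$. Indeed, $\cur{T}(E)\otimes_KK'$ is closed under extensions and contains the generators, and each of its objects is a quotient of the scalar extension of an object of $\cur{T}(E)$. So the first claim reduces to the case of a rational point, which is Theorem \ref{main}. The second can be checked on one fibre, where it follows from the first.
\end{proof}

\begin{proof}[Proof of Theorem B]
Part (1) is Theorem \ref{middle}. Write $\Gamma=\pi_1^\dagger(X_s,x)$.

For (2), take $\cur{T}=\isoc(X)$ in Theorem \ref{main}. The sub-objects of restrictions are the representations of $\Gamma/\Gamma_0$, and they are closed under extensions. This gives the statement about constituents. If $\Gamma_0$ had a non-trivial unipotent quotient, it would have a non-trivial unipotent representation $W$ of dimension $2$. Embed $W$ in a representation $V$ of $\Gamma$. The preimage of $(V/V^{\Gamma_0})^{\Gamma_0}$ in $V$ contains $W$ and is an extension of two representations of $\Gamma/\Gamma_0$. So $\Gamma_0$ acts trivially on it, a contradiction.

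For (3), first apply (1) to a projection $X_s\times X_s\to X_s$. The other projection splits the first map of the sequence, so $\pi_1^\dagger(X_s\times X_s)=\Gamma\times\Gamma$. We get a homomorphism $\iota:\Gamma\times\Gamma\to\pi_1^\dagger(X\times_SX)$. Let $\Gamma_1$ be the kernel of $\iota(1,-)$. Projecting to the second factor shows that $\Gamma_1\subset\Gamma_0$. By (2), applied to $\mathrm{pr}_1:X\times_SX\to X$ and the diagonal section, $\Gamma_1$ has no non-trivial unipotent quotient. For $\gamma\in\Gamma_0$ we have $\iota(\gamma,\gamma)=1$, because the diagonal factors through $X$. Hence $\iota(1,\gamma)=\iota(\gamma,1)^{-1}$ commutes with $\iota(1\times\Gamma)$. So $[\Gamma,\Gamma_0]\subset\Gamma_1$, which proves (3).
\end{proof}

\subsection{Frobenius structures and period maps}

Fix an automorphism $\sigma$ of $\cur{V}$ lifting a power of the Frobenius of $k$, and let $F^*$ be the corresponding pull-back. Let $\cur{N}_fF\text{-}\isoc(X)$ be the category of iterated extensions of overconvergent $F$-isocrystals pulled back from $S$. The group defined at the start of \cite[\S3]{Laz15} is $G(\cur{N}_fF\text{-}\isoc(X),b^*)$.

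Write $\cur{G}=\pi_1^\rig(X/S,b)$ for the group defined above without Frobenius. By (F2), $F^*$ is an auto-equivalence of both $\isoc(X)$ and $\isoc(S)$. It commutes with $f^*$ and $b^*$, so it restricts to an auto-equivalence of $\cur{N}_f(X)$ and induces an isomorphism $\phi:F^*\cur{G}\cong\cur{G}$. Together with Corollary \ref{basechange}, the following result completes the proof of Theorem A.

\begin{proposition}
The pair $(\cur{G},\phi)$ is an affine group scheme over $F\text{-}\isoc(S)$, canonically isomorphic to $G(\cur{N}_fF\text{-}\isoc(X),b^*)$.
\end{proposition}

\begin{proof}
The coradical filtration of $\cur{O}_\cur{G}$ is exhaustive and stable under $\phi$. Its steps have finite rank, because the fibres of $\cur{G}$ are the pro-unipotent groups $\pi_1^\rig(X_s,b(s))$, whose abelianisations are finite dimensional. This proves the first claim.

Relative Tannakian duality \cite[\S2.1]{Laz15} says that $b^*$ identifies $\cur{N}_f(X)$ with the category of representations of $\cur{G}$ in $\isoc(S)$, and that an affine group scheme over a Tannakian category is recovered from its representations in that category. By the definition of $\phi$, a representation of $(\cur{G},\phi)$ in $F\text{-}\isoc(S)$ is then an object $E\in\cur{N}_f(X)$ with a Frobenius structure. The sub-object $f^*f_*E$ is the largest one pulled back from $S$. So it is stable under Frobenius, and it is non-zero if $E$ is. As $f^*$ is fully faithful, induction on the rank shows that $E$ lies in $\cur{N}_fF\text{-}\isoc(X)$. Thus this category is the category of representations of $(\cur{G},\phi)$, compatibly with $f^*$ and $b^*$, and the second claim follows.
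\end{proof}

\begin{remark}
\begin{enumerate}
\item The second Frobenius structure of \cite[\S3.2]{Laz15} is obtained from functoriality for the relative Frobenius and for base change. That is, it is induced by $F^*$, so it is $\phi$. The proposition therefore shows that it agrees with the Tannakian one. By Corollary \ref{basechange}, the group obtained there by gluing over a complete curve is also the Tannakian one.
\item For a second section $x$, the path torsor of \cite[\S2]{Laz15} also commutes with base change, since a morphism of torsors is an isomorphism. So the period maps
\[ X(S)\to H^1_{F,\rig}(S,\pi_1^\rig(X/S,b)_n) \]
of \cite[\S3.3]{Laz15} are defined for every good morphism with a section over a geometrically connected base, and specialise at each closed point to the path torsors of the fibre.
\end{enumerate}
\end{remark}

\subsection{Counterexamples to stronger statements}\label{examples}

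In these examples $k$ is algebraically closed.

\begin{example}
The kernel $\Gamma_0$ in Theorem B(2) can be non-trivial. Let $p$ be odd and let $X\to S$ be the Legendre family of elliptic curves. It has an ordinary fibre $X_s$ and a supersingular fibre $X_{s'}$. The kernels of $\pi_1^\dagger(X)\to\pi_1^\dagger(S)$ at the two base points become isomorphic over an extension of $K$. If $\Gamma_0$ were trivial at $s$, then by Theorem B(1) the group $\pi_1^\dagger(X_s)$ would become a quotient of $\pi_1^\dagger(X_{s'})$. The component groups of these two groups are the \'etale fundamental groups \cite{LP21}. The first has $\Z/p$ as a quotient and the second does not, a contradiction.
\end{example}

\begin{example}
Theorem B(2) fails without a section. Let $A\subset\PP^2$ be an elliptic curve, and let $S$ be the union of two copies of $\PP^2$ glued along $A$. Let $X$ be the union of two copies of $A\times\PP^2$, glued along $A\times A$ by $(a,s)\mapsto(a+s,s)$. Then $X\to S$ is smooth and proper with fibres $A$. As $\pi_1^\dagger(\PP^2)$ is trivial, an isocrystal on $X$ is pulled back, on the two components, from isocrystals $E_1$ and $E_2$ on $A$. Restricting the gluing isomorphism to $a=0$ shows that $E_2$ is constant, and restricting it to $s=0$ shows that $E_1\cong E_2$. Hence $\Gamma_0=\pi_1^\dagger(A)$, which has $\mathbb{G}_a^2$ as a quotient.
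\end{example}

\begin{example}
For non-proper $f$, Theorem \ref{middle} fails with $\isoc(X)$ in place of $\cur{N}_D(X)$. Suppose $K$ contains a root $\pi$ of $\pi^{p-1}=-p$, and let $f:\A^2\to\A^1$ be the projection $(y,t)\mapsto t$. The Dwork isocrystal attached to $\exp(\pi yt)$ is constant on the fibre $t=0$ and on no other, so it does not come from the base.
\end{example}

Between $\cur{N}_D(X)$ and $\isoc(X)$ lie the isocrystals which are only locally unipotent, or tame, along $D$. We have not proved Theorems \ref{middle} and \ref{main} for these larger categories.

\end{document}
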